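\documentclass[12pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, top=3cm, bottom=4cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{prop}{\textsc{Proposition}}[section]
\newtheorem{thm}[prop]{\textsc{Theorem}}
\newtheorem{lemma}[prop]{\textsc{Lemma}}
\newtheorem{cor}[prop]{\textsc{Corollary}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\widetilde{\mathcal{C}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\lk}{lk}

\title{Free subgroups of the equivariant concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the torus knots $T_{2,3},T_{2,5},T_{2,7},\dots$ are a basis of a free subgroup of the equivariant concordance group $\C$, confirming a conjecture of Alfieri and Boyle. The same holds for every family of directed strongly invertible knots with linearly independent Sakuma polynomials.
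\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A \emph{strong inversion} of a knot $K\subset S^3$ is a smooth orientation preserving involution $\rho$ of $S^3$ that maps $K$ to itself with the opposite orientation. Its fixed circle, the \emph{axis}, is cut by $K$ into two \emph{half-axes}, and a \emph{direction} is the choice of an oriented half-axis. Sakuma \cite{sakuma} showed that the equivariant concordance classes of directed strongly invertible knots form a group $\C$ under the equivariant connected sum $\widetilde{\#}$.

Alfieri and Boyle \cite{alfieri_boyle} conjectured that $\C$ contains a nonabelian free group. Di Prisa \cite{diprisa} proved that $\C$ is not abelian, by showing that the commutator of $T_{2,p}$ and $T_{2,q}$ is nontrivial for odd $1<p<q$. The strongest result in this direction that we know of is due to Di Prisa and Framba \cite{solvability}: $\C$ is not solvable. They use the Milnor invariants of $2$-string links, together with a free Lie algebra provided by Brown's theorem on mixed Tate motives \cite{brown}, and they record the conjecture as open. Their ingredients could presumably be made to yield some free subgroup, but they do not say which knots would generate it.

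In this paper we prove the conjecture, with the knots of \cite{diprisa} as generators, and we give a general criterion for freeness. We refer to \cite{boyle_issa} for background, and we work in the smooth category unless we say otherwise.

For odd $p$, let $T_p$ be the tangle formed by a vertical column of $p$ half twists. Joining its two left ends to each other, and its two right ends to each other, gives the torus knot $T_{2,p}$. The $\pi$-rotation about the horizontal line through the middle crossing is a strong inversion. We choose the half-axis through infinity, running from the left fixed point to the right one, and call the resulting directed knot $K_p$. Then $K_{-p}=K_p^{-1}$.

\begin{thm}\label{torus}
The knots $K_3,K_5,K_7,\dots$ are a basis of a free subgroup of $\C$. In other words, no nontrivial reduced word in these knots is equivariantly slice.
\end{thm}

To state the criterion, let $O\cup\Lambda$ be a link with $O$ unknotted and $\lk(O,\Lambda)=0$. The infinite cyclic cover of $S^3\setminus O$ is $\R^3$; let $t$ generate its deck group. Take a lift $\widetilde\Lambda$ of $\Lambda$ and the nearby lift $\widetilde\ell$ of its zero-framed longitude. The \emph{$\eta$-function} of Kojima and Yamasaki \cite{kojima_yamasaki} is the Laurent polynomial
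$$\eta(t)=\sum_{n\in\Z}\lk(\widetilde\ell,t^n\widetilde\Lambda)\,t^n .$$
It satisfies $\eta(t)=\eta(t^{-1})$ and $\eta(1)=0$. Its \emph{degree} is the largest exponent that occurs.

A directed strongly invertible knot $K$ gives two such links in $S^3/\rho\cong S^3$. In both, $O$ is the image of the axis. In the first, $\Lambda$ is the image of a zero-framed longitude $l$ of $K$ with $l\cap\rho(l)=\emptyset$, and the $\eta$-function is the \emph{Sakuma polynomial} $\eta_K$. The map $K\mapsto\eta_K$ is a homomorphism from $\C$ onto the group of symmetric integral Laurent polynomials vanishing at $\pm1$, which is free abelian of infinite rank \cite{sakuma}. In the second, $\Lambda$ is the image of $K$, closed up by an arc that runs beside the chosen half-axis and winds around it so that $\lk(O,\Lambda)=0$. We call this link $Q(K)$.

\begin{thm}\label{criterion}
\leavevmode
\begin{itemize}
\item[(a)] Every family of directed strongly invertible knots with linearly independent Sakuma polynomials is a basis of a free subgroup of $\C$.
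\item[(b)] Suppose that some Milnor invariant of $Q(K)$ is nonzero. Then there is an integer $n_0$ such that $K$ and $J$ are a basis of a free subgroup of $\C$ whenever $\deg\eta_J\geq n_0$.
\end{itemize}
\end{thm}

In Section \ref{remarks} we derive consequences for pretzel links, for $\theta$-curves, and for the normal subgroups and the lower central series of $\C$.

\section{Proofs of Theorems \ref{torus} and \ref{criterion}}\label{proof}
As in \cite{diprisa}, we obstruct equivariant sliceness with the butterfly link, and as in \cite{solvability} we pass to $2$-string links and their Artin representation. We filter this representation by the number of occurrences of one meridian. This is the depth filtration from the theory of multiple zeta values (see \cite{brown_depth}). The first term of the representation is then the $\eta$-function, whose relation to Milnor invariants goes back to Cochran \cite{cochran}. The new point is that, when one strand is unknotted, the leading terms have finite support in the infinite cyclic cover, and this forces them to generate a free algebra.

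\subsection{From knots to string links}
Draw $D^2\times I$ with $I$ horizontal, let $\rho$ be the $\pi$-rotation about $\{0\}\times I$, and fix an interior point $z\neq0$ of $D^2$. A \emph{symmetric tangle} $T$ is a pair of disjoint proper arcs from $\{\pm z\}\times0$ to $\{\pm z\}\times1$ that are exchanged by $\rho$. Tangles are multiplied by stacking, and $T^{-1}$ is the reflection of $T$ in $D^2\times\frac12$. The tangles $T_p$ are symmetric, $T_{-p}=T_p^{-1}$, and $\sigma=T_1$ is the half twist. Turning the cylinder through $\pi$ gives an equivariant isotopy from $\sigma T\sigma^{-1}$ to $T$, so $\sigma$ commutes with every symmetric tangle.

Capping off the left ends and the right ends of $T$ gives a strongly invertible knot $K(T)$, which we direct in the same way as $K_p=K(T_p)$. Every directed strongly invertible knot has this form, as one sees by deleting an invariant neighbourhood of its chosen half-axis. By the definition of the operations in $\C$,
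$$K(T)\,\widetilde{\#}\,K(T')=K(TT'),\qquad K(T)^{-1}=K(T^{-1}).$$

We attach to $T$ two $2$-string links with linking number zero.
\begin{itemize}
\item Exactly one of the tangles $T\sigma^m$ is a string link with linking number zero. We call it $\bb(T)$. Its closure is the \emph{butterfly link} $L_b(K(T))$ of \cite[Definition 4.1]{boyle_issa}.
\item Let $\overline T$ be the string link in $(D^2/\rho)\times I$ whose first strand is the image of the axis and whose second strand is the image of $T$. Since $\overline\sigma$ is a full twist, exactly one of the string links $\overline{T\sigma^m}$ has linking number zero. We call it $\qq(T)$. Its closure is $Q(K(T))$.
\end{itemize}
Because $\sigma$ is central, both $\bb$ and $\qq$ respect products and inverses.

We now recall the Artin representation from \cite{habegger_lin}. Let $\A=\Q\langle\langle X,Y\rangle\rangle$, with maximal ideal $\mathfrak m$, and embed the free group $F=\langle x,y\rangle$ in $1+\mathfrak m$ by $x=1+X$ and $y=1+Y$. Let $L$ be a $2$-string link and $G$ the fundamental group of its exterior. Denote by $x,y\in G$ the meridians of the first and second strand at the left end, and by $x',y'$ those at the right end, so that $x'y'=xy$. By Stallings' theorem \cite{stallings}, the map $F\to G$ is an isomorphism modulo each term $\gamma_r$ of the lower central series. Hence $F\to1+\mathfrak m$ extends uniquely to a homomorphism $\mu:G\to1+\mathfrak m$. Let $A_L$ be the continuous automorphism of $\A$ given by
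$$A_L(x)=\mu(x'),\qquad A_L(y)=\mu(y').$$
Then $A_L$ is a topological concordance invariant, $A_{LL'}=A_LA_{L'}$ and $A_{L^{-1}}=A_L^{-1}$. Moreover, $A_L=\id$ if and only if all Milnor invariants of the closure of $L$ vanish.

In particular, $A_L=\id$ if the closure of $L$ bounds two disjoint locally flat disks in an integral homology $4$-ball. Indeed, Stallings' theorem also applies to the exterior of the disks, so $\mu$ factors through its fundamental group, in which $x'=x$ and $y'=y$.

\begin{prop}\label{slice}
If $K(T)$ is equivariantly slice, then $A_{\bb(T)}=A_{\qq(T)}=\id$. Hence $K(T)\mapsto A_{\bb(T)}$ and $K(T)\mapsto A_{\qq(T)}$ are homomorphisms on $\C$.
\end{prop}
\begin{proof}
By \cite[Proposition 7]{boyle_issa}, the butterfly link of an equivariantly slice knot bounds two disjoint disks in $B^4$, which are exchanged by an involution $\rho$ of $B^4$ extending the strong inversion. Thus $A_{\bb(T)}=\id$.

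By Smith theory \cite[Chapter III]{bredon}, the fixed set of $\rho$ is a disk and the manifold $B^4/\rho$ is acyclic. The fixed disk misses the two slice disks, because they are disjoint and exchanged by $\rho$. So the closure of $\overline{\bb(T)}$ bounds disjoint disks in $B^4/\rho$. Its linking number is therefore zero, so $\overline{\bb(T)}=\qq(T)$, and $A_{\qq(T)}=\id$.
\end{proof}

\subsection{Leading terms}
Call a $2$-string link $L$ \emph{admissible} if its linking number is zero and its first strand is unknotted. Let $\eta_L$ be the $\eta$-function of its closure, with $O$ the first component. Every $\qq(T)$ is admissible.

The \emph{depth} of a monomial in $X$ and $Y$ is its number of letters $Y$. Let $\I_r\subset\A$ be the ideal of series whose monomials all have depth at least $r$. From now on, ``homogeneous'' refers to depth. Put
$$Y_i=x^iYx^{-i}\qquad(i\in\Z),$$
and let $\RR\subset\A$ be the subalgebra generated by the $Y_i$, without completion.

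The algebra $\RR$ is free on the $Y_i$. To see this, identify the depth $r$ part of $\A$ with $\Q[[X_0,\dots,X_r]]$ by sending $X^{a_0}YX^{a_1}\cdots YX^{a_r}$ to $X_0^{a_0}\cdots X_r^{a_r}$. The words $Y_{i_1}\cdots Y_{i_r}$ become distinct Laurent monomials in $1+X_0,\dots,1+X_r$, and these are linearly independent.

Let $\tau$ be the automorphism $Y_i\mapsto Y_{i+1}$ of $\RR$. For $v\in\RR$, let $D_v$ be the continuous derivation of $\A$ with $D_vX=0$ and $D_vY=[v,Y]=vY-Yv$. It preserves $\RR$, since
$$D_vY_i=[\tau^iv,Y_i].$$
Note that $D_{Y_0}=0$. For $n\geq1$ put $E_n=D_{Y_n+Y_{-n}}$.

\begin{lemma}\label{leading}
Let $L$ be admissible, and suppose that $A_L\neq\id$ or $\eta_L\neq0$. Then there is a homogeneous $v\in\RR$ of depth $d\geq1$, not a multiple of $Y_0^d$, such that
\begin{equation}\label{lead}
A_L(f)\equiv f+D_vf \pmod{\I_{r+d+1}}\qquad\text{for all $r\geq0$ and $f\in\I_r$.}
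\end{equation}
If $\eta_L=\sum\lambda_nt^n$ is nonzero, then one can take $d=1$ and $D_v=\sum_{n\geq1}\lambda_nE_n$.
\end{lemma}
\begin{proof}
Let $N\subset G$ be the normal closure of $y$. As the first strand is unknotted, $G/N$ is infinite cyclic and generated by $x$. So the elements $y_i=x^iyx^{-i}$ generate $N$ modulo $[N,N]$, and hence modulo $\gamma_rN$ for every $r$. We have $\mu(y_i)=1+Y_i$. Also $\mu(N)\subset1+\I_1$, and therefore $\mu(\gamma_rN)\subset1+\I_r$. It follows that, for $g\in N$, every homogeneous component of $\mu(g)$ lies in $\RR$.

Let $\ell$ be the zero-framed longitude of the second strand, so that $y'=\ell y\ell^{-1}$. The linking number is zero, so $\ell\in[G,G]\subset N$. In the infinite cyclic cover of the complement of the first component of the closure, $y_n$ lifts to a meridian of the $n$-th lift of the second component. Thus
\begin{equation}\label{eta}
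\text{if}\quad\ell\equiv\prod_n y_n^{\lambda_n}\ \bmod [N,N],\quad\text{then}\quad\eta_L=\sum_n\lambda_nt^n,
\end{equation}
and in that case $\mu(\ell)\equiv1+\sum\lambda_nY_n$ modulo $\I_2$.

If $\mu(\ell)=1$, then $\eta_L=0$ and $A_L$ fixes $y$ and $xy$, contrary to the hypothesis. So we can write $\mu(\ell)\equiv1+v$ modulo $\I_{d+1}$, with $v\in\RR$ nonzero and homogeneous of depth $d\geq1$. Setting $X=0$ maps $\A$ to a commutative ring, so it sends $\mu(\ell)$ to $1$. Since it sends every $Y_i$ to $Y$, the coefficients of $v$ add up to zero. Hence $v$ is not a multiple of $Y_0^d$.

We now have $A_L(Y)=\mu(\ell)Y\mu(\ell)^{-1}\equiv Y+[v,Y]$ modulo $\I_{d+2}$. From $A_L(x)=xy\,A_L(y)^{-1}$ we get $A_L(X)\equiv X$ modulo $\I_{d+1}$. Together these give \eqref{lead}. If $\eta_L\neq0$, then $v=\sum\lambda_nY_n$, and the last claim follows from $\lambda_n=\lambda_{-n}$ and $D_{Y_0}=0$.
\end{proof}

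\subsection{The leading terms generate a free algebra}

\begin{lemma}\label{free}
Let $P$ be a nonzero polynomial in noncommuting variables.
\begin{itemize}
\item[(a)] $P(E_1,E_2,\dots)Y_0\neq0$.
\item[(b)] Let $v\in\RR$ be homogeneous of depth $d\geq1$ and not a multiple of $Y_0^d$. Suppose that $v$ involves only letters $Y_i$ with $|i|\leq C$. Let $u=\sum_{i=1}^n\lambda_i(Y_i+Y_{-i})$, where $\lambda_n\neq0$ and $n>2C$. Then $P(D_v,D_u)Y_0\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof, monomials are words in the letters $Y_i$. Let $Z$ be the set $\{Y_n+Y_{-n}\mid n\geq1\}$ in case (a), and the set $\{v,u\}$ in case (b). For $z\in Z$, let $m(z)$ be the largest index occurring in $z$, and let $z^+$ be the sum of the terms of $z$ that contain $Y_{m(z)}$. We may assume that $m(z)\geq1$ for all $z\in Z$. Indeed, $v$ contains a letter of nonzero index, and if necessary we conjugate by the automorphism $Y_i\mapsto Y_{-i}$ of $\RR$, which commutes with $D_u$.

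For a formal word $U=D_{z_r}\cdots D_{z_1}$ with $z_j\in Z$, put $s(U)=\sum m(z_j)$. Applying $D_z$ raises the largest index of a monomial by at most $m(z)$, so all indices in $UY_0$ are at most $s(U)$. Let $U^+$ be the sum of the terms of $UY_0$ that contain $Y_{s(U)}$. For the empty word, $U^+=Y_0$. If $s=s(U)$, the index $s+m(z)$ can only be produced by letting $D_z$ act on a letter $Y_s$. Therefore
\begin{equation}\label{top}
(D_zU)^+=\delta(U^+),
\end{equation}
where $\delta$ is the derivation of $\RR$ that sends $Y_s$ to $[\tau^sz^+,Y_s]$ and all other letters to zero.

\smallskip
\emph{Step 1: $U^+\neq0$ for every $U$.} Suppose that $U^+\neq0$, and write $s=s(U)$ and $s'=s+m(z)$. The letter $Y_{s'}$ occurs in every monomial of $\tau^sz^+$ and in no monomial of $U^+$. The terms of $\delta(U^+)$ are obtained by inserting a monomial of $\tau^sz^+$ just before or just after a letter $Y_s$ in a monomial of $U^+$.

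Let $i$ be the earliest position at which $Y_s$ occurs in any monomial of $U^+$. Let $j$ be the earliest position at which $Y_{s'}$ occurs in any monomial of $\tau^sz^+$. An insertion puts $Y_{s'}$ in position $i+j-1$ exactly when a monomial with $Y_{s'}$ in position $j$ is inserted before a letter $Y_s$ in position $i$. Such insertions exist. Since $z$ is homogeneous, the result of such an insertion determines the two monomials from which it was made. So these terms do not cancel, and $(D_zU)^+\neq0$ by \eqref{top}.

\smallskip
\emph{Step 2: any monomial of $U^+$ determines $U$.} In case (a), if $U=E_{n_r}\cdots E_{n_1}$, then by \eqref{top} the indices of such a monomial are $0,n_1,n_1+n_2,\dots,n_1+\dots+n_r$. These determine $U$.

In case (b), write $U=D_v^{a_k}D_u\cdots D_v^{a_1}D_uD_v^{a_0}$ with $a_j\geq0$, and build the monomial step by step using \eqref{top}. If the current largest index is $s$, then $D_u$ adds the single index $s+n$, while $D_v$ adds $d$ indices in $[s-C,s+C]$. Divide the indices, with multiplicity, into $k+1$ blocks. Block $j$ consists of the index added by the $j$-th application of $D_u$ (the initial index $0$ if $j=0$) and of those added by the following $D_v^{a_j}$. It has $1+da_j$ elements.

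Each index of a block, except the first, is within $C$ of an earlier index of that block. If $s$ is the largest index of block $j$, then all indices of block $j+1$ are at least $s+n-C>s+C$. So, when the indices are listed in increasing order, the blocks are separated exactly by the jumps larger than $C$. This recovers $k$ and the $a_j$.

\smallskip
\emph{Step 3.} Write $P=\sum c_UU$, and let $s$ be the maximum of $s(U)$ over the words with $c_U\neq0$. The terms of $PY_0$ containing $Y_s$ add up to $\sum_{s(U)=s}c_UU^+$. This sum is nonzero by Steps 1 and 2.
\end{proof}

\begin{thm}\label{string}
\leavevmode
\begin{itemize}
\item[(a)] If the admissible string links $L_i$ have linearly independent $\eta$-functions, then the automorphisms $A_{L_i}$ are a basis of a free group.
\item[(b)] Let $L$ be admissible with $A_L\neq\id$. Then there is an integer $n_1$ such that $A_L$ and $A_{L'}$ are a basis of a free group whenever $L'$ is admissible and $\deg\eta_{L'}\geq n_1$.
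\end{itemize}
\end{thm}
\begin{proof}
In (b) we take $n_1=2C+1$, where $C$ bounds the absolute values of the indices in the element $v$ given by Lemma \ref{leading} for $L$. In both cases, call the automorphisms in question $\alpha_i$, and let $d_i$ and $D_i$ be the depths and derivations given by Lemma \ref{leading}.

We claim that $P(D_1,D_2,\dots)Y\neq0$ for every nonzero noncommutative polynomial $P$. In (b) this is Lemma \ref{free}(b). In (a) we have $\eta_{L_i}=\sum_{n\geq1}\lambda_{i,n}(t^n+t^{-n}-2)$ and $D_i=\sum_{n\geq1}\lambda_{i,n}E_n$, where the vectors $(\lambda_{i,n})_{n\geq1}$ are linearly independent. Substituting independent linear forms in $P$ gives a nonzero polynomial in the $E_n$, so Lemma \ref{free}(a) applies.

Let $w$ be a nontrivial element of the free group on letters $g_i$. By Magnus' theorem \cite[Chapter 5]{mks}, substituting $g_i=1+Z_i$ turns $w$ into a power series in noncommuting variables $Z_i$ that is different from $1$. Give $Z_i$ weight $d_i$, and write this series as $1+P+\cdots$, where $P\neq0$ has weight $e\geq1$ and the omitted terms have larger weight. By \eqref{lead}, the operator $\alpha_i-\id$ raises depth by at least $d_i$ and has leading part $D_i$. So we may substitute it for $Z_i$, and we get
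\begin{equation}\label{word}
w(\alpha_1,\alpha_2,\dots)(Y)\equiv Y+P(D_1,D_2,\dots)Y\pmod{\I_{e+2}}.
\end{equation}
The last term is nonzero and homogeneous of depth $e+1$. Hence $w(\alpha_1,\alpha_2,\dots)\neq\id$.
\end{proof}

\subsection{Torus knots}
Put $S_p=\bb(T_p)$. All crossings of $T_p$ are between different strands and have the same sign, so $S_p=T_p\sigma^{-p}$. Both strands are unknotted, so $S_p$ is admissible. The next lemma is also a special case of the formula for $2$-bridge knots in \cite[Section 3]{two_bridge}; we include a direct computation.

\begin{lemma}\label{etatorus}
For $p=2k+1\geq3$ we have $\eta_{S_p}=\pm\sum_{n=1}^k(t^n+t^{-n}-2)$.
\end{lemma}
\begin{proof}
The group $G$ is freely generated by the Wirtinger meridians $a_1,a_2$ of the upper left and upper right ends of $T_p$, both oriented downwards. Put $c=a_1a_2$. A half twist acts on a pair of meridians by $(g,h)\mapsto(ghg^{-1},g)$ or by the inverse substitution, and the square of this substitution is conjugation by $gh$. Mirroring only changes the sign of $\eta$, so we may assume that the meridians of the lower ends are
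$$a_1'=c^{k+1}a_2c^{-k-1},\qquad a_2'=c^ka_1c^{-k}.$$
Now orient both strands from left to right. The left meridians are $y=a_1$ and $x=(a_1')^{-1}=c^kyc^{-k-1}$. The right meridians of $T_p$ are the pair $(a_2',a_2^{-1})$, whose product is $xy$. After an odd number of horizontal half twists, the second right meridian is $y'=(xy)^ja_2'(xy)^{-j}$ for some $j$. Since $G$ is free on $y$ and $c$, the centralizer of $y$ is $\langle y\rangle$, and so
$$\ell=(xy)^jc^ky^m\qquad\text{for some $m$.}$$
In $G/N$ we have $c=x^{-1}$, so the vanishing of the linking number gives $j=k$.

Let $t$ act on $N/[N,N]$ as conjugation by $x$, which is the same as conjugation by $c^{-1}$. We have $xy=gc^{-1}$, where $g=(c^kyc^{-k})(c^{-1}yc)$ has class $(t^{-k}+t)y$. Therefore
$$(xy)^kc^k=g\,(c^{-1}gc)\cdots(c^{1-k}gc^{k-1})$$
has class
$$(1+t+\dots+t^{k-1})(t^{-k}+t)\,y=\sum_{n=1}^k(t^n+t^{-n})\,y.$$
The lemma follows from \eqref{eta} and $\eta_{S_p}(1)=0$.
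\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
By Lemma \ref{etatorus}, the polynomials $\eta_{S_3},\eta_{S_5},\dots$ are nonzero and have distinct degrees, so they are linearly independent. By Theorem \ref{string}(a), the automorphisms $A_{S_3},A_{S_5},\dots$ are a basis of a free group. They are the images of $K_3,K_5,\dots$ under the first homomorphism of Proposition \ref{slice}.
\end{proof}

\subsection{Sakuma polynomials}

\begin{lemma}\label{sak}
If $K=K(T)$, then $\eta_K(t)=(2-t-t^{-1})\big(\eta_{\qq(T)}(t)-\eta_{\qq(T)}(-1)\big)$.
\end{lemma}
\begin{proof}
Write $\eta_{\qq(T)}=\sum\lambda_nt^n$. Both sides of the formula are symmetric and vanish at $\pm1$. A polynomial $a+b(t+t^{-1})$ that vanishes at $\pm1$ is zero. So it suffices to show that, for $n\geq2$, the coefficient of $t^n$ in $\eta_K$ is $2\lambda_n-\lambda_{n-1}-\lambda_{n+1}$.

Let $M=\R/\Z\times D^2$ be the exterior of $O$ in $S^3/\rho$. The image of $K$ meets $M$ in a proper arc $\kappa$. The second component of $Q(K)$ is $\kappa\cup\beta$, where $\beta\subset\partial M$ runs along the chosen half-axis. After twisting the ends of $\kappa$ around $O$, we may assume that $\beta\subset\{0\}\times\partial D^2$. The lifts of $\kappa\cup\beta$ to $\R\times D^2$ are then closed curves $c_n=\kappa_n\cup(\{n\}\times\beta)$, and $\lk(c_i,c_j)=\lambda_{j-i}$ for $i\neq j$.

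Near each fixed point on $K$, the longitude $l$ can be taken to be the push-off of $K$ in a direction perpendicular to both $K$ and the axis. There it turns through the angle $\pi$ about the axis. So its image $\Lambda$ consists of two push-offs of $\kappa$, joined at each end by an arc going once around $O$. These two arcs wind in opposite senses, since $\lk(O,\Lambda)=0$. Hence some lift $\widetilde\Lambda$ lies in a thin neighbourhood $V$ of $\kappa_0\cup\kappa_1\cup([0,1]\times\beta)$, and is homologous in $V$ to $\pm(c_0-c_1)$. For $n\geq2$ the sets $V$ and $t^nV$ are disjoint, and therefore
\[\lk(\widetilde\Lambda,t^n\widetilde\Lambda)=\lk(c_0-c_1,c_n-c_{n+1})=2\lambda_n-\lambda_{n-1}-\lambda_{n+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
We use the second homomorphism of Proposition \ref{slice}. By Lemma \ref{sak}, a linear relation among the $\eta$-functions of string links $\qq(T)$ gives the same relation among the Sakuma polynomials of the knots $K(T)$. So (a) follows from Theorem \ref{string}(a).

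For (b), write $K=K(T)$ and $J=K(T')$. The hypothesis says that $A_{\qq(T)}\neq\id$. By Lemma \ref{sak}, $\deg\eta_{\qq(T')}=\deg\eta_J-1$ when $\eta_J\neq0$. So Theorem \ref{string}(b) applies with $n_0=n_1+1$.
\end{proof}

\section{Further remarks}\label{remarks}

\subsection{Odd pretzel links}
The proof in \cite{diprisa} rests on the theorem of Aceto, Kim, Park and Ray \cite{akpr} that $P(p,q,-p,-q)$ is not smoothly slice for $1<p<q$. From it they deduce the slice-ribbon conjecture for $2$-component pretzel links with four strands. For odd parameters, our argument extends this to any number of strands and to the topological category. The use of Milnor invariants to distinguish mutant links goes back to Cha \cite{cha}.

In the free group on $g_3,g_5,g_7,\dots$, put $g_{-p}=g_p^{-1}$ and $g_{\pm1}=1$.

\begin{cor}\label{pretzel}
Let $p_1,\dots,p_{2m}$ be odd integers. The following conditions on the $2$-component pretzel link $P=P(p_1,\dots,p_{2m})$ are equivalent:
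\begin{itemize}
\item[(i)] $P$ is a ribbon link;
\item[(ii)] $P$ bounds two disjoint locally flat disks in $B^4$;
\item[(iii)] all Milnor invariants of $P$ vanish;
\item[(iv)] $p_1+\dots+p_{2m}=0$ and $g_{p_1}\cdots g_{p_{2m}}=1$.
\end{itemize}
\end{cor}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are standard. The link $P$ is the closure of
$$T_{p_1}\cdots T_{p_{2m}}=S_{p_1}\cdots S_{p_{2m}}\,\sigma^{p_1+\dots+p_{2m}}.$$
Assume (iii). The linking number is zero, so $\sum p_i=0$, and then $A_{S_{p_1}}\cdots A_{S_{p_{2m}}}=\id$. Since $S_{\pm1}$ is trivial and $A_{S_3},A_{S_5},\dots$ are a free basis, (iv) follows.

Assume (iv). As $\sigma$ is central, we may move the entries $\pm1$ to the end of the list. The other entries can then be removed by repeatedly deleting an adjacent pair $p,-p$. Each deletion is realized by a band move that splits off an unknot (see \cite[Figure 2]{akpr}). The remaining entries are $\pm1$ and add up to zero, so we end with an unlink. Thus $P$ is ribbon.
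\end{proof}

\subsection{String links and $\theta$-curves}
The concordance group of $2$-string links is known to be nonabelian \cite{meilhan_yasuhara} and nonsolvable \cite{solvability}. Theorem \ref{string} and Lemma \ref{etatorus} show that $S_3,S_5,\dots$ are a basis of a free subgroup of it, both smoothly and topologically.

Let $\Theta$ be Taniyama's cobordism group of $\theta$-curves \cite{taniyama}. As observed in \cite{diprisa}, adding the chosen half-axis to a knot defines a homomorphism $\theta:\C\to\Theta$, and $L_b(K)$ is one of the parallel links of $\theta(K)$. By \cite[Theorem 5]{taniyama}, the parallel links of a slice $\theta$-curve are slice. We have shown that the butterfly link of a nontrivial reduced word in $K_3,K_5,\dots$ has a nonzero Milnor invariant. Hence $\theta(K_3),\theta(K_5),\dots$ are a basis of a free subgroup of $\Theta$.

\subsection{Normal subgroups and the lower central series}

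\begin{cor}
Let $H$ be a normal subgroup of $\C$ that contains no nonabelian free group, for example the centre or any amenable normal subgroup. Then for every $K\in H$ all Milnor invariants of $Q(K)$ vanish, and $\eta_K=0$.
\end{cor}
\begin{proof}
Suppose that $Q(K)$ has a nonzero Milnor invariant. There are Sakuma polynomials of arbitrarily large degree, so by Theorem \ref{criterion}(b) there is a knot $J$ such that $K$ and $J$ are a free basis. Then $K$ and $JKJ^{-1}$ generate a free subgroup of rank two in $H$, a contradiction. So, writing $K=K(T)$, we have $A_{\qq(T)}=\id$. By Theorem \ref{string}(a), applied to the single string link $\qq(T)$, this forces $\eta_{\qq(T)}=0$. Lemma \ref{sak} then gives $\eta_K=0$.
\end{proof}

\begin{cor}
Let $\Phi\subset\C$ be the free group generated by a family of knots with linearly independent Sakuma polynomials. Then $\Phi\cap\gamma_r\C=\gamma_r\Phi$ for every $r\geq1$. In particular, every quotient $\gamma_r\C/\gamma_{r+1}\C$ contains a free abelian group of infinite rank.
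\end{cor}
\begin{proof}
By \eqref{lead}, each operator $A_{\qq(T)}-\id$ raises depth by at least $1$. Taking commutators, we see that it raises depth by at least $r$ if $K(T)\in\gamma_r\C$. In that case $A_{\qq(T)}(Y)\equiv Y$ modulo $\I_{r+1}$.

Now let $w\in\Phi\setminus\gamma_r\Phi$. By Magnus' theorem \cite[Chapter 5]{mks}, the polynomial $P$ in \eqref{word} has degree $e<r$. So the automorphism associated with $w$ does not fix $Y$ modulo $\I_{r+1}$, and $w\notin\gamma_r\C$. It follows that $\gamma_r\Phi/\gamma_{r+1}\Phi$ embeds in $\gamma_r\C/\gamma_{r+1}\C$. For the last claim, take an infinite family.
\end{proof}

\end{document}
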